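\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\tht}{\vartheta}
\newcommand{\thq}{\bar{\vartheta}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tq}{\bar{\mathrm{T}}}
\newcommand{\Tc}{\mathring{\mathrm{T}}}
\newcommand{\Pz}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\an}{\mathrm{p}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\NF}{{\mathrm{\scriptscriptstyle NF}}}
\newcommand{\qed}{\mbox{ }\hfill$\Box$\vspace{2ex}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\newtheorem{theo}{Theorem}[section]
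\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}

\begin{document}

\title{A short proof of the Bachmann property\\ for iterated $\tht$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilken \cite{W25} extended Buchholz' fundamental sequences to two relativized notation systems of strength
$\Pi^1_1\mbox{-CA}_0$, built from stepwise and from simultaneously defined $\tht$-functions, and derived the Bachmann
property for both. We give a short proof of this theorem. Its main point is that each member of the sequence for a
$\tht$-term is the \emph{least} ordinal above a fixed anchor whose argument reaches a prescribed value. The Bachmann
property then follows from one comparison of two minima.

The proof needs neither the theory of localization nor the isomorphism between the two systems. It also avoids two
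auxiliary statements of \cite{W25} that do not hold as stated.
\end{abstract}

\section{Introduction}

A system of fundamental sequences has the Bachmann property if $\al[n]<\be<\al$ implies $\al[n]\le\be[0]$. This is the
standard condition for monotonicity of the associated subrecursive hierarchies, see \cite{S76,BCW94}. Below the
Bachmann-Howard ordinal, Buchholz \cite{B03} defined fundamental sequences for the $\tht$-function, and
Fern\'andez-Duque and Weiermann \cite{FDW24} proved their Bachmann property. Wilken \cite{W25} extended the assignment
to the system $\T^\tau$ of \cite{W07} and the system $\Tq^\tau$ of \cite{WW11}, which use infinitely many collapsing
functions over a base $\tau$. His main theorem says that, given a Cantorian Bachmann system on $\tau+1$, both
extensions are Cantorian Bachmann systems (Corollary 3.11, Theorem 4.2, and Corollary 6.10 of
\cite{W25}).\footnote{Numbers of statements in \cite{W25} refer to the arXiv version.} We prove this theorem, for the
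same sequences and every base.

The argument in \cite{W25}, the only earlier one we know for these systems, builds on the theory of localization.
After a simultaneous induction with seven parts it computes the localization of every member of every sequence. It then
runs two nested case analyses over the defining clauses for both $\al$ and $\be$. The result for $\Tq^\tau$ is obtained
by following the sequences through an isomorphism of the two systems.

We attach to $\al=\tht_i(\xi)$ a \emph{reduced argument} $\hat\al\le\xi$ and an \emph{anchor} $\an(\al)$, the largest
$\tht_i$-value below $\al$ with argument at least $\hat\al$. Unless $\hat\al=0$, all defining clauses turn out to say
the same thing:
\[\al[\ze]\mbox{ is the least $\tht_i$-value above $\an(\al)$ with argument at least }\hat\al[\ze'],\]
where $\ze'$ is a suitable index. Consequently, a violation of the Bachmann property by $\al$ and $\be$ yields a
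violation by $\hat\al$ and $\hat\be$, whichever clause defines $\be[0]$. The proof applies directly to $\Tq^\tau$ as
well. From the literature we use only the basic description of the notation systems, including the rule for comparing
terms. No lemma of \cite{W25} is used.

Several ingredients have predecessors. The anchor is a variant of the penultimate entry of Wilken's localization, and
the closest earlier statement to the formula above is Lemma 3.12 of \cite{W25}. The distinction behind $\hat\al$ is that
between continuity points and jumps in \cite{B03,FDW24}. Parts 3 and 4 of our Lemma \ref{main} condense estimates that
appear in Lemma 3.10 of \cite{W25} and, for one uncountable cardinal, in Section 2 of \cite{FDW24}, following Buchholz.
Our treatment of domains for $\Tq^\tau$ adapts Buchholz' method for $\psi$-functions in \cite{B86}.

Two statements on which the proof in \cite{W25} relies, Lemma 4.1 and Theorem 6.8, admit counterexamples. These are
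given in Remarks \ref{rmkone} and \ref{rmktwo}. As our proof shows, the main theorem is not affected.

\section{Preliminaries}

We abbreviate ``additive principal'' to \emph{principal}. The \emph{summands} of an ordinal are those of its additive
normal form. We write $\al=_\NF\xi+\eta$ if $\eta$ is the last summand of $\al$ and $\xi>0$ is the sum of the others.

\subsection{\boldmath The notation systems $\T^\tau$}

Let $\tau$ be $1$ or a countable epsilon number. Put $\Om_0:=\tau$ and $\Om_i:=\aleph_i$ for $0<i<\om$. The system
$\T_k$ of \cite{W07} is generated from the parameters below $\Om_k$ by addition and by the functions $\tht_i$, $i\ge k$,
applied to arguments below $\Om_{i+2}$. We have $\T_k\subseteq\T_{k+1}$ and write $\T:=\T^\tau:=\T_0$.

An \emph{$i$-subterm} of a term is a subterm $\tht_i(\cdot)$, possibly the whole term, that is not in the scope of any
$\tht_l$ with $l<i$. For $\xi\in\T_i$ let $\xi^{\star_i}$ be the largest $i$-subterm of $\xi$, or $0$ if there is none.

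\begin{prop}[Section 3 of \cite{W07}, in particular 3.23 and 3.30]\label{facts}
The set $\T_i\cap\Om_{i+1}$ is an ordinal. The function $\tht_i$ is injective, its values are principal numbers in
$[\Om_i,\Om_{i+1})$, and $\tht_i(0)=\Om_i$. For arguments $\xi,\ga\in\T_i$ we have $\xi^{\star_i}<\tht_i(\xi)$ and
\[\tht_i(\xi)<\tht_i(\ga)\quad\Leftrightarrow\quad
  \bigl(\xi<\ga\mbox{ and }\xi^{\star_i}<\tht_i(\ga)\bigr)\mbox{ or }\tht_i(\xi)\le\ga^{\star_i}.\]
\end{prop}

Let $\Pz_i$ be the set of principal numbers in $\T_i\cap[\Om_i,\Om_{i+1})$. Each $\al\in\Pz_i$ is $\tht_i(\xi)$ for a
unique $\xi\in\T_i$, denoted by $\arg\al$. It is convenient to work with
\[|\xi|_k:=\max\{\xi^{\star_k},\Om_k\}\qquad(\xi\in\T_k).\]
The following rules are immediate and will be used tacitly. The value of $|\cdot|_k$ on a sum is the maximum of its
values on the summands. Below $\Om_{k+1}$ it is the larger of $\Om_k$ and the leading summand, so $|\cdot|_k$ is weakly
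increasing there. For $i>k$ we have $|\tht_i(\xi)|_k=|\xi|_k$, and $|\ga|_k\le|\be|_k$ for each $i$-subterm $\ga$ of
$\be$. Proposition \ref{facts} gives
\begin{itemize}
\item[(C1)] $|\xi|_i<\tht_i(\xi)$ if $\xi>0$,
\item[(C2)] $\tht_i(\xi)<\tht_i(\ga)$ if $\xi<\ga$ and $|\xi|_i<\tht_i(\ga)$,
\item[(C3)] $\tht_i(\xi)\le\tht_i(\ga)$ if $\xi\le\ga$ and $|\xi|_i\le|\ga|_i$.
\end{itemize}

\emph{Convention:} In $\tht_i(\De+\eta)$ and $\tht_i(\Ga+\rho)$ the capital letter denotes a multiple of $\Om_{i+1}$,
possibly $0$, and the other letter an ordinal below $\Om_{i+1}$. The fixed point condition $F_i(\De,\eta)$ says that
$\eta>|\De|_i$ and $\eta=\tht_i(\Ga+\rho)$ with $\Ga>\De$.\footnote{In \cite{W25} the condition is introduced as:
$\eta>0$ is the strict supremum of the $\tht_i(\De+\si)$, $\si<\eta$. The equivalence is Lemma 4.4 of \cite{W07}. Here
is a proof that also covers Section \ref{barsec}. Our condition gives $\si<\tht_i(\De+\si)<\eta$ for all $\si<\eta$ by
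(C2). Conversely, such a supremum is an element $\tht_i(\Ga+\rho)>|\De|_i$ of $\Pz_i$. If $\Ga\le\De$, then (C3) gives
$\eta\le\tht_i(\De+\si)$ for $\si:=\max\{\rho,|\Ga+\rho|_i\}<\eta$, a contradiction.}

\subsection{Anchors}

\begin{lem}\label{sub}
Let $\pi\in\Pz_i$ and $\be\in\T_i$. If $\be'$ is the least $i$-subterm of $\be$ with $\be'\ge\pi$, then
$\arg\be'\ge\arg\pi$.
\end{lem}
{\bf Proof.} Otherwise $\pi>\Om_i$, and $|\arg\be'|_i<\pi$ by minimality. Then (C2) gives $\be'<\pi$. \qed

\begin{defi}
The \emph{reduced argument} of $\al=\tht_i(\De+\eta)\in\Pz_i$ is $\hat\al:=\De+\eta$ if $\eta$ is a limit and
$F_i(\De,\eta)$ fails, and $\hat\al:=\De$ otherwise. The \emph{anchor} of $\al$ is
\[\an(\al):=\max\bigl(\{0\}\cup\{\pi\in\Pz_i\cap\al\mid\arg\pi\ge\hat\al\}\bigr).\]
\end{defi}

\begin{lem}\label{anchor}
Let $\al=\tht_i(\De+\eta)\in\Pz_i$. The maximum $\an(\al)$ exists and has the following properties.
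\begin{enumerate}
\item If $\eta=\eta'+1$, then $\an(\al)=\tht_i(\De+\eta')$. If $F_i(\De,\eta)$ holds, then $\an(\al)=\eta$. In the
remaining cases $\hat\al=\arg\al$, and $\an(\al)$ is $0$ or an $i$-subterm of $\hat\al$.
\item If $\be\in\Pz_i$ and $\an(\al)<\be<\al$, then $\arg\be<\hat\al$ and $\an(\al)\le\an(\be)$, and $\an(\al)$ is $0$
or an $i$-subterm of $\be$.
\end{enumerate}
\end{lem}
{\bf Proof.} Put $\xi:=\arg\al$ and let $\pi\in\Pz_i\cap\al$, so $\arg\pi\ne\xi$. If $\arg\pi>\xi$, then Lemma \ref{sub}
gives an $i$-subterm $\ge\pi$ of $\al$ with argument $>\xi$, which must be an $i$-subterm of $\xi$. This settles
existence and part 1 when $\hat\al=\xi$.

In the other two cases let $u$ be the value claimed in part 1. Then $|\xi|_i\le u<\al$ and $\arg u\ge\De$. If
$\arg\pi>\xi$, we have just seen that $\pi\le|\xi|_i\le u$. If $\De\le\arg\pi<\xi$ and $\pi\ne u$, then
$\arg\pi<\arg u$ and $|\arg\pi|_i<u$, so $\pi<u$ by (C2).

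In part 2, $\arg\be<\hat\al$ holds by maximality. Suppose $\an(\al)>0$. Then $\hat\be<\hat\al\le\arg\an(\al)$, whence
$\an(\al)\le\an(\be)$. By Lemma \ref{sub} the least $i$-subterm $\ge\an(\al)$ of $\be$ has argument $\ge\hat\al$, so it
equals $\an(\al)$. \qed

\subsection{Systems of fundamental sequences}

A map $(\al,n)\mapsto\al[n]$ on $S\times\om$, for a set $S$ of ordinals, is a \emph{system of fundamental sequences} if
$0[n]=0$, $(\xi+1)[n]=\xi$, and for each limit $\al\in S$ the sequence $\al[\cdot]$ is strictly increasing with supremum
$\al$. It is \emph{Cantorian} if moreover, for $\al\in S$,
\begin{itemize}
\item $\al=_\NF\xi+\eta$ implies $\eta\in S$ and $\al[n]=\xi+\eta[n]$, and
\item $\al=\om^{\xi+1}$ implies $\al[n]=\om^\xi\cdot(n+1)$.
\end{itemize}
We fix a Cantorian system on $\tau+1$ and call it the \emph{base system}. The further requirement in \cite{W25} that
$\al[0]$ be principal for principal $\al\in(1,\tau]$ will not be needed.

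\subsection{Organization of the article}

Section \ref{seqsec} recalls the sequences for $\T^\tau$ and proves the minimum formula and convergence. Section
\ref{bachsec} derives the Bachmann property. Section \ref{barsec} supplies the additions needed for $\Tq^\tau$.

\section{\boldmath Fundamental sequences for $\T^\tau$}\label{seqsec}

\begin{defi}[cf.\ 3.3 and 3.5 of \cite{W25}]\label{seqdef}
By recursion on $\al\in\T$ we define $\dd(\al)<\om$ and $\al[\ze]$, where $\ze$ ranges over the set
$\T\cap\aleph_{\dd(\al)}$ of \emph{indices} of $\al$.
\begin{enumerate}
\item If $\al\le\tau$, then $\dd(\al):=0$ and $\al[n]$ is given by the base system.
\item If $\al=_\NF\xi+\eta>\tau$, then $\dd(\al):=\dd(\eta)$ and $\al[\ze]:=\xi+\eta[\ze]$.
\item If $\al=\Om_i$ with $i>0$, then $\dd(\al):=i$ and $\al[\ze]:=\ze$.
\item If $\al=\tht_i(\De+\eta)>\Om_i$, the \emph{support term} is
\[\ual:=\left\{\begin{array}{cl}
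\an(\al)&\mbox{if }\hat\al<\arg\al,\mbox{ or if }\eta=0\mbox{ and }|\De[0]|_i<|\De|_i=\an(\al),\\[1mm]
0&\mbox{otherwise,}\end{array}\right.\]
and there are three clauses.
\begin{enumerate}
\item If $\hat\al=0$, then $\dd(\al):=0$ and $\al[n]:=\ual\cdot(n+1)$.
\item If $\hat\al>0$ and $\dd(\hat\al)\le i$, then $\dd(\al):=\dd(\hat\al)$ and $\al[\ze]:=\tht_i(\hat\al[\ze]+\ual)$.
\item If $\dd(\hat\al)=i+1$, then $\dd(\al):=0$ and $\al[n]:=\tht_i(\hat\al[\al[n-1]])$, where $\al[-1]:=\ual$.
\end{enumerate}
\end{enumerate}
We write $\ze'$ for the index of $\hat\al$ used in $\al[\ze]$. Thus $\ze':=\ze$ in clause (b) and $n':=\al[n-1]$ in
clause (c). Finally, $\Tc:=\{\al\in\T\mid\dd(\al)=0\}$.
\end{defi}

Note that $\al<\Om_{k+1}$ implies $\dd(\al)\le k$, so the clauses are exhaustive. If $\dd(\al)\le k$, then
$|\ze|_k=\Om_k$ for every index $\ze$ of $\al$.

\begin{rmk}\label{same}\rm
This is Wilken's assignment, restricted to indices in $\T$, which are the only ones that enter the sequences on $\Tc$.
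The notation differs in three places.
\begin{enumerate}
\item For limit $\eta$ with $\neg F_i(\De,\eta)$, \cite{W25} has a separate clause
$\al[\ze]=\tht_i(\De+\eta[\ze])$. This is an instance of (b), with $\ual=0$.
\item The condition $\dd(\De)=i+1$ is written there as $\chi^{\Om_{i+1}}(\De)=1$. The function $\chi^{\Om_{i+1}}$ is $0$
below $\Om_{i+1}$ and $1$ at $\Om_{i+1}$. On larger terms it takes its value from the last summand or from the reduced
argument. The truth value of $\dd(\cdot)=i+1$ obeys the same recursion.
\item The support term is defined there from the localization $\Om_i=\al_0<\dots<\al_m=\al$, in which $\al_{l+1}$ is the
$i$-subterm of $\al$ above $\al_l$ with the greatest argument. It is $\tht_i(\De+\eta')$ if $\eta=\eta'+1$. It is
$\al_{m-1}$ if $F_i(\De,\eta)$ holds, or if $\eta=0$, $m>1$, and $\De[0]^{\star_i}<\al_{m-1}=\De^{\star_i}$. Otherwise
it is $0$. Now $m>1$ means that some $i$-subterm of $\al$ has argument $>\arg\al$, and then $\al_{m-1}$ is the largest
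one. This is $\eta$ if $F_i(\De,\eta)$ holds, and $\an(\al)$ if $\eta=0$. So the definitions agree by Lemma
\ref{anchor}.
\end{enumerate}
\end{rmk}

\begin{lem}\label{main}
Let $\al\in\T$ be a limit, let $\ze$ range over its indices, and let $k<\om$.
\begin{enumerate}
\item The map $\ze\mapsto\al[\ze]$ is strictly increasing with values in $\T\cap\al$.
\item If $\Om_i<\al\in\Pz_i$, then $\an(\al)\le\al[0]\in\Pz_i$. If also $\hat\al>0$, then
\begin{equation}\label{min}
\al[\ze]=\min\{\be\in\Pz_i\mid\be>\an(\al)\mbox{ and }\arg\be\ge\hat\al[\ze']\}.
\end{equation}
\item One of the following alternatives holds.
\begin{itemize}
\item[$(=)$] $|\al[\ze]|_k=\max\{|\al|_k,|\ze|_k\}$ for all $\ze$.
\item[$(<)$] $\dd(\al)\le k$, and $\si:=|\al|_k$ satisfies $\si>\Om_k$ and $\si[0]\le|\al[\ze]|_k<\si$ for all $\ze$.
\end{itemize}
\item Let $\be\in\T_k$ and $\al[\ze]\le\be<\al$. If $\ze=0$ or $\dd(\al)\le k+1$, then $|\al[\ze]|_k\le|\be|_k$.
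\end{enumerate}
\end{lem}
{\bf Proof.} We use induction on the length of $\al$. Part 4 is clear for $\al\le\Om_{k+1}$ by monotonicity of
$|\cdot|_k$. Part 3 passes from a term $\ga$ to $\al$ whenever $\dd(\al)=\dd(\ga)$ and, for some constant $c$,
\begin{equation}\label{pass}
|\al|_k=\max\{c,|\ga|_k\}\quad\mbox{and}\quad|\al[\ze]|_k=\max\{c,|\ga[\ze]|_k\}\mbox{ for all }\ze.
\end{equation}
Indeed, $(=)$ is preserved, while $(<)$ is preserved if $c<|\ga|_k$ and turns into $(=)$ otherwise.

\step{Case 1:} $\al\le\tau$ or $\al=\Om_i$. Part 1 and $(=)$ are clear. In part 4 with $\al>\Om_{k+1}$ we have
$\al[\ze]=\ze=0$.

\step{Case 2:} $\al=_\NF\xi+\eta>\tau$. Part 1 is inherited from $\eta$, and (\ref{pass}) holds with $\ga=\eta$ and
$c=|\xi|_k$. In part 4 write $\be=\xi+\rho$ with $\eta[\ze]\le\rho<\eta$ and apply the i.h.

\step{Case 3:} $\al=\tht_i(\De+\eta)>\Om_i$. Put $A:=\hat\al$, $p:=\an(\al)$, and $u:=\ual$.

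In clause (a), $u=p$ is the largest element of $\Pz_i$ below $\al$. Hence $\al=u\cdot\om$, and parts 1 and 2 follow.

In clauses (b) and (c) the i.h.\ applies to the limit $A$, and $p=0$ or $p>\Om_i$. Write
$x:=\al[\ze]=\tht_i(A[\ze']+v)$, with $v=u$ in (b) and $v=0$ in (c). If $v>0$, then $A$ is a multiple of $\Om_{i+1}$.
So is $A[\ze]$, because $\dd(A)\le i$ places the last summand of $A$ under item 4 of Definition \ref{seqdef}. Thus $v$
absorbs no summand, and $\arg x<A$ in all cases. We prove (\ref{min}) in three steps, using parts 3 and 4 for $A$ with
$k=i$. In clause (c) the alternative $(=)$ holds for $A$.

\step{\boldmath Step 1: $x<\al$.} By part 3 we have $|\arg x|_i\le\max\{|A|_i,|\ze'|_i,|u|_i\}<\al$, where in (c) we use
induction on $n$. Now apply (C2).

\step{\boldmath Step 2: $x>p$.} First, $x>u$ by (C1). In (b) this is immediate, and in (c) the alternative $(=)$ gives
$u=\al[-1]<\al[0]<\al[1]<\cdots$.

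It remains to consider $u=0<p$. Then $A=\arg\al$ and $p\le\si:=|A|_i$ by Lemma \ref{anchor}. It suffices to show
$p\le|A[\ze']|_i$, which is clear under $(=)$. Assume $(<)$. If $p<\si$, then Lemma \ref{anchor} and the i.h.\ for $\si$
give
\[p\le\an(\si)\le\si[0]\le|A[\ze']|_i.\]
The case $p=\si>|A[0]|_i$ cannot occur. For $\eta=0$ it would make $u=p$. For $\eta>0$ we have $A[0]=\De+\eta[0]$, so
$|\De|_i$ and $|\eta[0]|_i$ are below $|\eta|_i=p$. Then $\eta$ has only one summand, that is, $\eta=p$. Write
$p=\tht_i(\Ga+\rho)$. From $\Ga+\rho\ge\De+\eta$ and $\rho<\eta$ we get $\Ga>\De$. So $F_i(\De,\eta)$ holds, contrary to
$A=\arg\al$.

\step{Step 3: minimality.} Suppose $\be\in\Pz_i$, $p<\be<x$, and $\arg\be\ge A[\ze']$. Then $\arg\be<A$. If $v=0$, part
4 gives $|\arg x|_i\le|\arg\be|_i$, so $x\le\be$ by (C3), a contradiction.

If $v=p>0$, then $|A[\ze]|_i<p$. Indeed, either $A<\arg\al$ and $|A|_i<p$ by part 1 of Lemma \ref{anchor}, or
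$|A[0]|_i<|A|_i=p$, which forces $(<)$. Hence $|\arg x|_i=p<\be$, and (C2) yields $\arg\be<\arg x$. So
$\arg\be=A[\ze]+\rho$ for some $\rho<p$. But then $|\arg\be|_i<p$ and $\arg\be<A\le\arg p$, so $\be<p$ by (C2), again a
contradiction.

\smallskip
This proves part 2. Since $A[\ze']$ is strictly increasing in $\ze$, the minima in (\ref{min}) are weakly increasing.
They have distinct arguments, so part 1 follows.

\step{Parts 3 and 4.} For $k>i$ we have $(=)$, and for $k=i$ we have $(<)$ by parts 1 and 2. Let $k<i$. Part 1 of Lemma
\ref{anchor} shows that $|\al|_k=\max\{|A|_k,|u|_k\}$. Moreover,
\begin{equation}\label{low}
|\al[\ze]|_k=\left\{\begin{array}{ll}
\max\{|A[\ze]|_k,|u|_k\}&\mbox{in clause (b),}\\[1mm]
\max\{|A|_k,|u|_k\}&\mbox{in clauses (a) and (c),}\end{array}\right.
\end{equation}
where for (c) we use $(=)$ for $A$ and induction on $n$. So part 3 holds, in clause (b) by (\ref{pass}).

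In part 4 let $\be_1$ be the leading summand of $\be$. In clause (a) we have $\be_1=u$ and are done. Otherwise
$p<x\le\be_1<\al$. By Lemma \ref{anchor}, $u$ is $0$ or an $i$-subterm of $\be_1$, so $|u|_k\le|\be|_k$. By Lemmas
\ref{sub} and \ref{anchor}, the least $i$-subterm $\be'\ge x$ of $\be_1$ satisfies $A[\ze']\le\arg\be'<A$. Apply part 4
to $A$ and $\arg\be'$, with index $\ze$ in (b) and index $0$ in (c). We obtain $|A[\ze]|_k\le|\be|_k$ in (b) and
$|A|_k=|A[0]|_k\le|\be|_k$ in (c). Now (\ref{low}) gives the claim. \qed

\begin{cor}\label{conv}
Definition \ref{seqdef} yields a Cantorian system of fundamental sequences on $\Tc$.
\end{cor}
{\bf Proof.} We show by induction on a limit $\al\in\Tc$ that $\la:=\sup_n\al[n]$ equals $\al$. This is clear for
$\al\le\tau$, for sums, and in clause (a). In clauses (b) and (c) suppose $\la<\al$, and put $A:=\hat\al$. Then
$\la\in\Pz_i$ by Proposition \ref{facts}, and $\la>\an(\al)$. For all large $n$ we have
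$|\arg\la|_i<\al[n-1]<\al[n]<\la$. By (C2) and Lemma \ref{anchor} it follows that
\begin{equation}\label{gap}
A[n']\le\arg\al[n]<\arg\la<A.
\end{equation}
In (b) this contradicts the i.h.\ for $A$. In (c), parts 3 and 4 of Lemma \ref{main} give
$\al[n-1]\le|A[n']|_i\le|\arg\la|_i$, which is also a contradiction.

The conditions on $0$, successors, and sums hold by definition. An ordinal $\om^{\xi+1}>\tau$ is not a limit of
principal numbers. It therefore falls under clause (a), with support term $\om^\xi$. \qed

\section{\boldmath Bachmann property for $\T^\tau$}\label{bachsec}

\begin{theo}\label{bach}
Suppose that the base system has the Bachmann property. Then $\al[n]<\be<\al$ implies $\al[n]\le\be[0]$ for all
$\al\in\Tc$, $\be\in\T$, and $n<\om$.
\end{theo}
{\bf Proof.} For $\dd(\al)>0$ the property can fail. We show that any failure is caused by the index, which proves the
theorem.

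\step{Claim:} Let $\al,\be\in\T$ and $\be[0]<\al[\ze]<\be<\al$. Then $\dd(\al)=k+1$ for some $k$, and there is
$\ga\in\T\cap\Om_{k+1}$ with
\[\ga[0]<\ze<\ga\quad\mbox{and}\quad|\ga|_k\le|\be|_k.\]

We use induction on the length of $\al$, which must be a limit. The case $\al\le\tau$ is excluded by assumption. For
$\al=\Om_{k+1}$ take $\ga:=\be$. If $\al=_\NF\xi+\eta$, then $\be=\xi+\rho$ with $\rho[0]<\eta[\ze]<\rho<\eta$, and the
i.h.\ applies. Clause (a) is impossible, since $\be[0]$ retains all summands of $\be$ but the last.

In clauses (b) and (c) we have $\al[\ze]\in\Pz_i$. For the reason just given, $\be$ has only one summand, so
$\be\in\Pz_i$. Put $A:=\hat\al$ and $B:=\hat\be$. We apply Lemma \ref{anchor} and part 2 of Lemma \ref{main} to both
$\al$ and $\be$.
\begin{itemize}
\item From $\an(\al)<\be<\al$ we get $B<A$ and $\an(\al)\le\an(\be)$.
\item From $\an(\be)\le\be[0]<\al[\ze]<\be$ we get $A[\ze']\le\arg\al[\ze]<B$. In particular $B>0$.
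\item Hence $\an(\al)\le\an(\be)<\be[0]<\al[\ze]$, and (\ref{min}) gives $B[0]\le\arg\be[0]<A[\ze']$.
\end{itemize}
Together,
\[B[0]<A[\ze']<B<A.\]
By the i.h., $\dd(A)=k+1$ and there is $\ga<\Om_{k+1}$ with $\ga[0]<\ze'<\ga$ and $|\ga|_k\le|B|_k$. In clause (b) we
have $\ze'=\ze$ and $k<i$, so $|B|_k\le|\be|_k$ and $\ga$ is as required.

In clause (c) we must reach a contradiction, so take $\ze=n$ least such that some $\be$ as in the Claim exists. Here
$k=i$ and $|\ga|_i\le|B|_i<\be$, whence
\[\ga[0]<\al[n-1]<\ga<\al.\]
By minimality $n=0$. Then $\al[-1]=\ual$ is nonzero and so equals $\an(\al)$. As before $\ga\in\Pz_i$, and
$\an(\al)\le\an(\ga)\le\ga[0]$ is the desired contradiction. \qed

\begin{rmk}\label{rmkone}\rm
The Claim replaces Lemma 4.1 of \cite{W25}. That lemma asserts that $\De[\ze]<\Ga<\De$ implies $\De[\ze]\le\Ga[0]$ for
$\tht_{j+1}$-terms $\Ga,\De$ with $\dd(\De)>0$. For $\tau=1$, $\De=\tht_1(\Om_1)$, and $\Ga=\tht_1(\om)$, however,
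\[\Ga[0]=\tht_1(1)<\tht_1(2)=\De[2]<\Ga<\De.\]
The Claim accounts for this example with $\ga=\om$.
\end{rmk}

\section{\boldmath Fundamental sequences for $\Tq^\tau$}\label{barsec}

The functions $\thq_i$ of \cite{WW11} accept arguments beyond $\Om_{i+2}$, subject to a condition on subterms. Put
$G_k(\xi):=\emptyset$ for $\xi<\Om_{k+1}$, let $G_k$ of a sum be the union over its summands, and put
\[G_k(\thq_i(\xi)):=\{\xi\}\cup G_k(\xi)\quad\mbox{for }i>k.\]
We write $X<\de$ if all elements of $X$ are below $\de$, and set $D_i:=\{\xi\mid G_i(\xi)<\xi\}$. Note that
$D_i\subseteq D_{i+1}$.

We need the following facts from \cite{WW11} (2.5, 2.10, 2.11, 2.16, and 4.2--4.4, read with any $\Om_k$ as the base).
The system $\Tq_k$ is generated from the parameters below $\Om_k$ by addition and by the $\thq_i$, $i\ge k$, applied to
arguments in $D_i$. Proposition \ref{facts} holds for $\Tq_i$ and $\thq_i$. For $\eta<\Om_{i+1}$ and a multiple $\De$ of
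$\Om_{i+1}$, we have $\De+\eta\in D_i$ if and only if $\De\in D_i$.

Thus Lemmas \ref{sub} and \ref{anchor} remain valid with the same proofs. From now on all notation refers to
$\Tq:=\Tq^\tau:=\Tq_0$.

\begin{defi}[cf.\ 6.2 and 6.7 of \cite{W25}]\label{bardef}
The sequences on $\Tq$ are given by Definition \ref{seqdef}, with $\thq$ in place of $\tht$ and one more clause in
item 4.
\begin{itemize}
\item[(d)] If $\dd(\hat\al)=j+1$ with $j>i$, then $\dd(\al):=0$ and $\al[n]:=\thq_i(\hat\al[n']+\ual)$. Here, with
$\Si:=\thq_j(\hat\al)$ and $\Si[-1]:=0$, we put $n':=\Si[n]$ if $\hat\al=\Om_{j+1}$ and $n':=\Si[n-1]$ otherwise.
\end{itemize}
\end{defi}
The comparison with \cite{W25} in Remark \ref{same} applies unchanged.

\begin{theo}\label{bartheo}
Definition \ref{bardef} yields a Cantorian system of fundamental sequences on $\{\al\in\Tq\mid\dd(\al)=0\}$, and Theorem
\ref{bach} holds for $\Tq$.
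\end{theo}
{\bf Proof.} The preceding proofs used the bound $\Om_{i+2}$ on arguments for two purposes only: to see that new
arguments lie in the domain of $\tht_i$, and to exclude clause (d). To deal with domains we add a fifth part to the
induction of Lemma \ref{main}.
\begin{itemize}
\item[5.] If $\be\in\Tq$, $\al[\ze]\le\be\le\al$, and $G_k(\be)\cup G_k(\ze)<\de$, then $G_k(\al[\ze])<\de$.
\end{itemize}
We keep the notation of Case 3 of that proof. In clause (d), $A$ is a multiple of $\Om_{j+1}$. So $\Si$ has reduced
argument $A$ and falls under clause (c), with support term $0$ by $(=)$ for $A$. In each induction we treat $\Si$ before
$\al$. This is legitimate, as it requires the i.h.\ only for $A$ and its subterms.

\step{Domains.} We have $A\in D_i$, and we claim that for every index $z$ of $A$
\begin{equation}\label{dom}
G_i(z)<A[z]\quad\Rightarrow\quad A[z]\in D_i.
\end{equation}
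Let $\be$ be a shortest term in $G_i(A)\cup\{A\}$ with $\be\ge A[z]$. Then $\be\le A$. Also $G_i(\be)<A[z]$, since
$G_i(\be)$ consists of shorter elements of $G_i(A)$. Part 5 for $A$ with $\de=A[z]$ gives (\ref{dom}).

In clauses (b) and (c), $G_i(\ze')=\emptyset$. In clause (d), induction on $m\ge-1$ shows $G_i(\Si[m])<A[\Si[m]]$,
because by (\ref{dom}) this inequality bounds the elements of $G_i(\Si[m+1])$ by $A[\Si[m]]<A[\Si[m+1]]$. So
$A[\ze']\in D_i$ in all clauses, and adding $u$ preserves this.

\step{Parts 1--4 in clause (d).} The indices $n'$ are strictly increasing and lie in $\{0\}\cup\Pz_j$. Hence the $A[n']$
are strictly increasing multiples of $\Om_{i+1}$ below $A$. For $k\le i$ we have $|n'|_k\le|A|_k$ by (\ref{low}) for
$\Si$, so $(=)$ for $A$ gives
\[|A[n']|_k=|A|_k=|A[0]|_k.\]
Thus, for all $k\le i$, the sequence $n\mapsto A[n']$ satisfies $(=)$. It also satisfies the conclusion of part 4, by
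part 4 for $A$ with index $0$. These are all the properties of $\ze\mapsto A[\ze]$ that were used for clause (b), so
that argument applies to $n\mapsto A[n']$.

\step{Part 5.} The cases $\al<\Om_{k+1}$ and $\al=\Om_i$ are trivial, and sums reduce to their last summand. So assume
Case 3 with $i>k$, and let $\be_1$ be the leading summand of $\be$. By Lemma \ref{anchor}, either $u$ is $0$ or an
$i$-subterm of $\be_1$, or $\be=\al$ and $\arg\al=\arg u+1$. In each case $G_k(u)<\de$, which settles clause (a).

In the other clauses let $\be'$ be the least $i$-subterm $\ge x$ of $\be_1$. Put $B:=\arg\be'$ if $\be'<\al$, and $B:=A$
if $\be'=\al$. Then $\arg x\le B\le A$ and $\{B\}\cup G_k(B)<\de$. For every index $z\le\ze'$ of $A$ we therefore have
$A[z]<\de$, and by the i.h.
\[G_k(z)<\de\quad\Rightarrow\quad G_k(A[z])<\de.\]
In (b), $G_k(\ze')<\de$ holds by assumption. In (c) and (d), $\ze'$ is reached through an increasing sequence by
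iterating $z\mapsto\thq_i(A[z])$ from $u$, respectively $z\mapsto\thq_j(A[z])$ from $0$. Each step preserves
$G_k(z)<\de$. So $G_k(A[\ze'])<\de$ in all clauses, and hence $G_k(x)<\de$.

\step{Convergence and Bachmann property in clause (d).} For $B\in\Tq_i\cap D_i$ with $B<A$ we have
\begin{equation}\label{bound}
|B|_j<\Si.
\end{equation}
Otherwise Lemma \ref{sub} would give a $j$-subterm of $B$ with argument $\ge A$, although this argument belongs to
$G_i(B)<B$.

In the proof of Corollary \ref{conv}, (\ref{gap}) and Lemma \ref{main} now give $n'\le|A[n']|_j\le|\arg\la|_j$ for all
large $n$. Since $\sup_n n'=\Si$, this contradicts (\ref{bound}).

In the proof of the Claim in Theorem \ref{bach} we obtain, as before, some $\ga<\Om_{j+1}$ with $\ga[0]<n'<\ga$ and
$|\ga|_j\le|B|_j$. By (\ref{bound}), $\ga<\Si$. As $n'>0$ is a member of the sequence for $\Si$ and $\dd(\Si)=0$, this
contradicts the Claim for $\Si$. \qed

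\begin{rmk}\label{rmktwo}\rm
One can also transport the sequences of $\T^\tau$ to $\Tq^\tau$ along the value-preserving isomorphism of \cite{WW11}.
Theorem 6.8 of \cite{W25} states that the result coincides with Definition \ref{bardef}, but this is not always so. Let
$\tau=1$, $\varepsilon:=\tht_1(\Om_2)=\thq_1(\Om_2)$, and
\[\al:=\thq_0(\Om_2\cdot2)=\tht_0(\tht_1(\Om_2\cdot2)).\]
Clause (d) gives $\al[1]=\thq_0(\Om_2+\varepsilon)$, which the isomorphism translates into
$\tht_0(\varepsilon\cdot2)$. Definition \ref{seqdef} gives $\al[1]=\tht_0(\tht_1(\Om_2+\varepsilon))$. Both assignments
on $\Tq^\tau$ are Cantorian Bachmann systems: the transported one by Corollary \ref{conv} and Theorem \ref{bach}, and
the explicit one by Theorem \ref{bartheo}.
\end{rmk}

\section{Conclusion}

For both kinds of $\tht$-functions, the role of the support term is to make $\al[\ze]$ the least value above the anchor
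with sufficiently large argument. Once this is known, the Bachmann property descends from a term to its reduced argument.
What remains is to control the index at uncountable cofinality, and there the iteration in clause (c) supplies the
required instance of the Bachmann property from its previous step.

\begin{thebibliography}{9}

\bibitem{B86} W.~Buchholz: A new system of proof-theoretic ordinal functions. \emph{Annals of Pure and Applied Logic} 32
(1986), 195--207.

\bibitem{B03} W.~Buchholz: Ordinal notations and fundamental sequences. Unpublished manuscript (2003). Reproduced in
part in \cite{FDW24}.

\bibitem{BCW94} W.~Buchholz, A.~Cichon, and A.~Weiermann: A uniform approach to fundamental sequences and hierarchies.
\emph{Mathematical Logic Quarterly} 40 (1994), 273--286.

\bibitem{FDW24} D.~Fern\'andez-Duque and A.~Weiermann: Fundamental sequences and fast-growing hierarchies for the
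Bachmann-Howard ordinal. \emph{Annals of Pure and Applied Logic} 175 (2024), 103455. arXiv:2203.07758.

\bibitem{S76} D.~Schmidt: Built-up systems of fundamental sequences and hierarchies of number-theoretic functions.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 18 (1976), 47--53.

\bibitem{WW11} A.~Weiermann and G.~Wilken: Ordinal arithmetic with simultaneously defined theta-functions.
\emph{Mathematical Logic Quarterly} 57 (2011), 116--132.

\bibitem{W07} G.~Wilken: Ordinal arithmetic based on Skolem hulling. \emph{Annals of Pure and Applied Logic} 145 (2007),
130--161.

\bibitem{W25} G.~Wilken: Fundamental sequences based on localization. \emph{Annals of Pure and Applied Logic} (2025),
doi:10.1016/j.apal.2025.103658. arXiv:2410.15953.

\end{thebibliography}

\end{document}
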